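\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iip}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Parabolic scaling of an undamped stochastic wave map: Fourier's law, heat flow and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

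\begin{document}

\begin{abstract}
We study a wave map from the line into the two-dimensional sphere whose velocity is rotated in the tangent plane by a Gaussian noise. There is no friction, and the energy is conserved along every path. We show that the dynamics is nevertheless dissipative at large scales. For initial data of arbitrary finite energy, the energy density obeys Fourier's law and converges in mean square to a solution of the heat equation, with an explicit rate. When the rescaled energy is bounded, the map converges to the harmonic map heat flow, and the energy lost by the flow reappears as heat. For noise with short-range correlations we also prove a central limit theorem. The fluctuations are driven by a space-time white noise whose intensity is a fractional integral, of order one half, of the past dissipation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

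The wave map equation and the harmonic map heat flow are the Hamiltonian and the gradient dynamics of the same Dirichlet energy. The first conserves energy and the second dissipates it. If friction is added to the wave map equation, the heat flow appears at large scales \cite{JLTZ,CX}, but the dissipation has then been put in by hand. We ask whether the heat flow can emerge from a dynamics that conserves energy and, if so, where the energy goes.

We consider maps $u:[0,\infty)\times\R\to\Sph$ that solve
\begin{equation}\label{micro}
\partial_t^2u+|\partial_tu|^2u=\partial_x^2u+|\partial_xu|^2u+(u\times\partial_tu)\circ\partial_tw .
\end{equation}
The noise is white in time and has spatial covariance $\Gamma$. It rotates $\partial_tu$ around $u$, so it does no work. The rescaled map $u_\e(t,x):=u(t/\e,x/\sqrt\e)$ solves the It\^o equation
\begin{equation}\label{spde}
\left\{\begin{aligned}
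&\e\,\partial_t^2u_\e+\e|\partial_tu_\e|^2u_\e=\partial_x^2u_\e+|\partial_xu_\e|^2u_\e-\gamma_0\,\partial_tu_\e+\sqrt\e\,(u_\e\times\partial_tu_\e)\,\partial_tw^\e,\\
&u_\e(0)=u_0^\e,\qquad \partial_tu_\e(0)=v_0^\e,
\end{aligned}\right.
\end{equation}
where $w^\e$ has spatial covariance $\Gamma(\cdot/\sqrt\e)$ and $\gamma_0:=\Gamma(0)/2$. The term $-\gamma_0\partial_tu_\e$ is only the It\^o correction, and it removes no energy.

Cerrai and Xie \cite{CX} studied this scaling for equation \eqref{micro} with an additional friction $-\gamma\partial_tu$, $\gamma>0$. They proved convergence to the heat flow, and a central limit theorem for long-range noise of Hurst index $H\in(1/2,1)$. Their analysis starts from a uniform bound for $\partial_tu_\e$ in $L^2$, which the friction provides. We will see that, for $\gamma=0$, this norm is in general of order $\e^{-1/2}$.

Without friction, the problem becomes an instance of the derivation of Fourier's law from a conservative dynamics \cite{BLR}. For harmonic chains with energy-conserving perturbations, diffusive limits were obtained in \cite{Be,KOS18,CLO,KOS26}. The closest to ours is that of Komorowski, Olla and Simon \cite{KOS18}, which describes the conversion of mechanical into thermal energy at the level of expectations. A law of large numbers for the pinned version of their chain was proved only recently \cite{KOS26}. For anharmonic chains, equilibrium fluctuations are treated in \cite{OS}, while the diffusive limit out of equilibrium is described in \cite{KOS26} as largely open. Equation \eqref{micro} is nonlinear, its noise acts only on the direction of the velocity, and we study it far from equilibrium.

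\smallskip

Our first result is Fourier's law. We show that the energy density $e_\e$ is close in mean square to the solution of $\gamma_0\partial_te=\partial_x^2e$ with the same initial condition. If $\Gamma$ is integrable, the relative error is $O(\e^{1/4})$, uniformly over all initial data, of any size.

Our second result is a law of large numbers for the map. If the rescaled energy is bounded, the pair $(u_\e,\e|\partial_tu_\e|^2)$ converges to the solution $(u,\vartheta)$ of
\begin{equation}\label{system}
\left\{\begin{aligned}
\gamma_0\,\partial_tu&=\partial_x^2u+|\partial_xu|^2u,\\
\partial_t\vartheta&=\gamma_0^{-1}\partial_x^2\vartheta+\gamma_0|\partial_tu|^2 .
\end{aligned}\right.
\end{equation}
Thus $\vartheta$ is a temperature, and its source is exactly the dissipation of the heat flow. We also determine where the heat is stored. It is carried by oscillations of wavelength $\e$, much shorter than the correlation length $\sqrt\e$ of the noise.

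Our third result concerns noise with short-range correlations, which corresponds to the case $H=1/2$ not covered by the central limit theorem of \cite{CX}. We prove that $\e^{-1/2}(u_\e-u)$ converges in law to the solution of the linearized heat flow, driven by a space-time white noise of intensity $2\gamma_0\Theta$. If there is no heat at time zero, then
\[
\Theta(t)=\text{const}\int_0^t(t-s)^{-1/2}\,e^{(t-s)\partial_x^2/\gamma_0}\,|\partial_tu(s)|^2\,ds .
\]
This differs from the damped case in three ways. The fluctuations are larger, since the size $\e^{1-H/2}$ found in \cite{CX} would suggest $\e^{3/4}$. The limiting noise acts in both tangent directions, and not only along $u\times\partial_tu$. Finally, its intensity depends on the whole past of the flow.

\smallskip

The proofs rest on two observations. The first is that energy and momentum satisfy a linear telegraph system, up to a martingale. Without noise this is the classical conservation law of one-dimensional wave maps \cite{Po}; it reflects conformal invariance and has no counterpart for general anharmonic chains. The second is that both the martingale and the nonlinearity in \eqref{spde} are controlled by a two-point functional, in the spirit of Bony's functional \cite{Bo} and of bilinear virial identities \cite{PV}. This yields a space-time estimate, uniform in $\e$, which replaces the one given by friction. For the fluctuations we use two-point functions, which play the role of the Wigner distributions of \cite{KOS18}. For the linear Schr\"odinger equation with a potential that is white in time, transfer to high frequencies and Gaussian fluctuations are studied in \cite{HKOS} and \cite{GK}, respectively.

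\section{Notations, assumptions and preliminary results}

We fix $T>0$, take $\e\in(0,1]$, and set
\[
\delta:=\sqrt\e,\qquad \cO:=(0,T)\times\R,\qquad S(t):=e^{t\partial_x^2/\gamma_0}.
\]
Norms in the space variable are written $|\cdot|_{L^2}$, $|\cdot|_{H^{s}}$, and $\|\cdot\|$ is the norm of $L^2(\cO)$. The dot product of complex vectors or matrices is bilinear, and
\[
\ip{f,g}:=\int_\R f\cdot g\,dx,\qquad \iip{f,g}:=\int_0^T\ip{f,g}\,dt,\qquad G\star f\,(t):=\int_0^tG(t-s)*f(s)\,ds .
\]
With $B(x):=e^{-|x|}/2$, we have $|f|_{H^{-1}}^2=\ip{\bar f,B*f}$ and $\partial_x^2(B*f)=B*f-f$. Constants implicit in $\lesssim$ never depend on $\e$.

\subsection{The noise}

The process $w$ is a spatially homogeneous Wiener process, with
\[
\E\,w(t,x)w(s,y)=(t\wedge s)\,\Gamma(x-y),\qquad \Gamma(x)=\int_\R e^{-ikx}\mu(dk).
\]
The following assumption, which is the one used in \cite{CX}, is in force throughout.

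\begin{Hypothesis}\label{H1}
The measure $\mu$ is symmetric, non-zero and absolutely continuous, and
\[
c_0:=\mu(\R)=2\gamma_0<\infty,\qquad c_1:=\int_\R k^2\mu(dk)<\infty .
\]
\end{Hypothesis}

It follows that $|\Gamma(h)|<c_0$ for $h\ne0$, that $\Gamma$ vanishes at infinity, and that $c_0-\Gamma(h)\sim c_1h^2/2$ as $h\to0$. Therefore
\begin{equation}\label{gap}
c_0-\Gamma(h)\gtrsim\frac{h^2}{1+h^2},\qquad c_0+\Gamma(h)\gtrsim1 .
\end{equation}
Moreover, the quantity
\[
\kappa_\e:=\sqrt\e+\int_\R e^{-|x|}\,|\Gamma(x/\sqrt\e)|\,dx
\]
tends to zero with $\e$, and $\kappa_\e\lesssim\sqrt\e$ if $\Gamma\in L^1(\R)$.

We write $w^\e=\sum_n\xi_n^\e\beta_n$, with independent Brownian motions $\beta_n$ and real functions $\xi^\e_n$ such that $\sum_n\xi_n^\e(x)\xi_n^\e(y)=\Gamma((x-y)/\delta)$. By Young's inequality,
\begin{equation}\label{HS}
\sum_n|f\xi_n^\e|_{H^{-1}}^2=\int_{\R^2}B(x-y)\,\Gamma((x-y)/\delta)\,f(x)\cdot\bar f(y)\,dx\,dy\le\kappa_\e|f|_{L^2}^2 .
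\end{equation}
For the fluctuations we assume that the correlations have short range.

\begin{Hypothesis}\label{H2}
The functions $(1+|x|)^4\,\Gamma(x)$ and $(1+k^2)\,d\mu/dk$ are bounded.
\end{Hypothesis}

This holds for space-time white noise convolved in space with a Schwartz function. Since $\sum_n|\ip{f,\xi_n^\e}|^2=\int|\hat f(k/\delta)|^2\mu(dk)$, Hypothesis \ref{H2} gives
\begin{equation}\label{short}
\sum_n|\ip{f,\xi_n^\e}|^2\lesssim\delta\,|f|_{L^2}^2,\qquad
\sum_n|\ip{f,\xi_n^\e(\cdot+\delta h)-\xi_n^\e}|^2\lesssim\delta\,h^2|f|_{L^2}^2 .
\end{equation}

\subsection{Well-posedness and a first-order formulation}

Initial data are deterministic. They are called \emph{admissible} if $|u_0^\e|=1$, $u_0^\e\cdot v_0^\e=0$ and $\partial_xu_0^\e,\,v_0^\e\in H^1(\R)$.

\begin{Theorem}\label{wp}
For all admissible data, equation \eqref{spde} has a unique adapted $\Sph$-valued solution such that $\partial_xu_\e,\,\partial_tu_\e\in C([0,\infty);H^1(\R))$ almost surely. The equation holds in $L^2(\R)$.
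\end{Theorem}

Results of this kind go back to Brze\'zniak and Ondrej\'at \cite{BO}. For completeness, a proof is given in Appendix \ref{app}. From now on all data are admissible. We set
\[
p:=\delta\,\partial_tu_\e,\qquad q:=\partial_xu_\e,
\]
and
\[
e=e_\e:=\tfrac12(|p|^2+|q|^2),\qquad m:=p\cdot q,\qquad \alpha:=u_\e\cdot(p\times q),\qquad \lambda_\e:=|q|^2-|p|^2 .
\]
As $p$ and $q$ are orthogonal to $u_\e$, we have $p\times q=\alpha u_\e$ and $m^2+\alpha^2=|p|^2|q|^2$. Hence
\begin{equation}\label{null}
e^2-m^2=\alpha^2+\lambda_\e^2/4 .
\end{equation}
In these variables, equation \eqref{spde} reads
\begin{equation}\label{pq}
\delta\,dp=\big(\partial_xq+\lambda_\e u_\e-\gamma_0\delta^{-1}p\big)dt+(u_\e\times p)\,dw^\e,\qquad \delta\,\partial_tq=\partial_xp .
\end{equation}

\subsection{The damped wave kernel}

Let $\cL_\e:=\e\partial_t^2+\gamma_0\partial_t-\partial_x^2$. For $k\in\R$, let $g_\e(\cdot,k)$ solve
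\[
\e g''+\gamma_0g'+k^2g=0,\qquad g(0)=0,\quad \e g'(0)=1,
\]
and put $b_\e:=\e g_\e'+\gamma_0g_\e$ and $g_0(t,k):=\gamma_0^{-1}e^{-tk^2/\gamma_0}$. For $\e\in[0,1]$, let $G_\e(t)$ be the inverse Fourier transform of $g_\e(t,\cdot)$. If $\cL_\e z=f$, then
\begin{equation}\label{duh}
\hat z(t)=b_\e(t)\hat z(0)+\e g_\e(t)\,\partial_t\hat z(0)+\int_0^tg_\e(t-s)\hat f(s)\,ds .
\end{equation}

\begin{Lemma}\label{kernel}
With constants depending only on $\gamma_0$, we have
\begin{gather}
|g_\e(t,k)|\lesssim(1+tk^2)^{-1/2},\qquad \e|g_\e'(t,k)|\lesssim\delta\,t^{-1/2},\qquad \int_0^\infty k^2g_\e^2\,dt\lesssim1,\label{k1}\\
\int_0^\infty\big(|b_\e-\gamma_0g_0|^2+|g_\e-g_0|^2\big)\,dt\lesssim\e .\label{k2}
\end{gather}
Moreover, $G_\e\to G_0$ in $L^2(\cO)$ as $\e\to0$.
\end{Lemma}

\begin{proof}
We drop the index $\e$. Since $b'=-k^2g$ and $b(0)=1$, we have $(b^2+\e k^2g^2)'=-2\gamma_0k^2g^2$. Thus $|b|\le1$ and $\int_0^\infty k^2g^2dt\le1/(2\gamma_0)$. From $\e g'+\gamma_0g=b$ we then get $|g|\le1/\gamma_0$.

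The function $U:=\e(g')^2+k^2g^2$ satisfies $U(0)=1/\e$ and $U'=-2\gamma_0(g')^2$. Hence $\int_0^\infty\e(g')^2dt\le1/(2\gamma_0)$ and, as $U$ decreases, $tU(t)\le\int_0^\infty U\,ds\le1/\gamma_0$. This proves \eqref{k1}.

Next, $f:=b-\gamma_0g_0$ solves $f'=-\gamma_0^{-1}k^2(f-\e g')$, with $f(0)=0$. By Young's inequality, $\int_0^\infty f^2dt\le\int_0^\infty(\e g')^2dt\le\e/(2\gamma_0)$, and \eqref{k2} follows. Finally, $\|G_\e-G_0\|^2\lesssim\int_\R(\e\wedge k^{-2})\,dk\to0$.
\end{proof}

\section{Main results}

\subsection{Fourier's law}

We denote the total energy and the energy current by
\[
\cE_\e:=\int_\R e_\e(0,x)\,dx,\qquad j_\e:=-\partial_tu_\e\cdot\partial_xu_\e .
\]
We will see in Lemma \ref{conserv} that $\partial_te_\e+\partial_xj_\e=0$ almost surely.

\begin{Theorem}\label{fourier}
Assume Hypothesis \ref{H1}. There is a constant $c$, depending only on $\gamma_0$, such that for all $T>0$, all $\e\in(0,1]$ and all admissible data,
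\begin{align}
\E\sup_{t\le T}\Big|\int_0^t\big(j_\e+\gamma_0^{-1}\partial_xe_\e\big)\,ds\Big|_{H^{-1}}^2&\le c\,(1+T)\,\kappa_\e\,\cE_\e^2,\label{F1}\\
\E\int_0^T|e_\e(t)-S(t)e_\e(0)|_{H^{-1}}^2\,dt&\le c\,(1+T)\,\kappa_\e\,\cE_\e^2,\label{F2}\\
\E\sup_{t\le T}|e_\e(t)-S(t)e_\e(0)|_{H^{-3}}^2&\le c\,(1+T)^2\kappa_\e\,\cE_\e^2 .\label{F3}
\end{align}
\end{Theorem}

\begin{Remark}
No bound on $\cE_\e$ is assumed, and the error for $e_\e/\cE_\e$ vanishes uniformly in the data. The usual hydrodynamic regime, where the energy density of \eqref{micro} is of order one on a region of length $\e^{-1/2}$, corresponds to $\cE_\e\sim\e^{-1}$. One can also rescale a fixed solution of \eqref{micro}, with energy density $e$ and total energy $\cE$. Then \eqref{F3} shows that $\sqrt t\,e(t,\sqrt t\,x)$ converges to $\cE\sqrt{\gamma_0/4\pi}\,\exp(-\gamma_0x^2/4)$ in $L^2(\Omega;H^{-3})$, as $t\to\infty$.
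\end{Remark}

\subsection{A law of large numbers}

We use the following facts about the heat flow (see \cite[Theorems 3.1 and 3.6]{CX}). If $u_0:\R\to\Sph$ and $\partial_xu_0\in L^2(\R)$, then
\begin{equation}\label{hmhf}
\gamma_0\,\partial_tu=\partial_x^2u+|\partial_xu|^2u,\qquad u(0)=u_0,
\end{equation}
has a unique $\Sph$-valued solution with $\partial_xu\in L^\infty(0,T;L^2(\R))$ and $\partial_tu,\,\partial_x^2u\in L^2(\cO)$. If $\partial_xu_0\in\bigcap_kH^k(\R)$, then all derivatives of $u$ of positive order belong to $L^\infty(0,T;L^2(\R))$, and hence are bounded. We write $\lambda:=|\partial_xu|^2$.

\begin{Theorem}\label{lln}
Assume Hypothesis \ref{H1}. Suppose that $\sup_\e\cE_\e<\infty$ and that $u_0^\e\to u_0$ locally uniformly. Let $u$ solve \eqref{hmhf}. Then the following limits hold in probability, as $\e\to0$.
\begin{enumerate}
\item[i.] We have $u_\e\to u$ locally uniformly on $[0,T]\times\R$. The convergence is uniform if $u_0^\e\to u_0$ uniformly.
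\item[ii.] We have $\iip{\varphi,\lambda_\e}\to\iip{\varphi,\lambda}$, for every $\varphi\in L^2(\cO)$.
\item[iii.] If the measures $e_\e(0)\,dx$ converge vaguely to $\frac12|\partial_xu_0|^2dx+\vartheta_0$, then
\[
\iip{\varphi,\e|\partial_tu_\e|^2}\to\iip{\varphi,\vartheta},\qquad
\iip{\varphi,|\partial_xu_\e|^2}\to\iip{\varphi,|\partial_xu|^2+\vartheta},
\]
for every $\varphi\in C_c([0,T]\times\R)$. Here $\vartheta$ solves the second equation in \eqref{system}:
\begin{equation}\label{temp}
\vartheta(t):=S(t)\vartheta_0+\gamma_0\int_0^tS(t-s)|\partial_tu(s)|^2\,ds .
\end{equation}
\end{enumerate}
\end{Theorem}

For the finer results we specify the data more precisely.

\begin{Hypothesis}\label{H3}
We have $u_0^\e=u_0$, with $\partial_xu_0\in\bigcap_kH^k(\R)$. Moreover, $\sqrt\e\,v_0^\e$ is bounded in $H^1(\R)$ and converges in $L^2(\R)$ to some $p_0$, as $\e\to0$.
\end{Hypothesis}

In this case $\vartheta_0=|p_0|^2/2$. Data that do not depend on $\e$ correspond to $p_0=0$. For $\eta\in\R$ we define
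\[
\Xi_\eta(t):=e^{-c_1\eta^2t/4}S(t)\vartheta_0+\gamma_0\int_0^te^{-c_1\eta^2(t-s)/4}S(t-s)|\partial_tu(s)|^2\,ds .
\]

\begin{Theorem}\label{corr}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. For all $\eta\in\R$ and $\varphi\in C_c^\infty([0,T]\times\R)$,
\[
\lim_{\e\to0}\ \e\int_\cO\varphi(t,x)\,\partial_tu_\e(t,x+\e\eta)\cdot\partial_tu_\e(t,x)\,dx\,dt=\iip{\varphi,\Xi_\eta}\qquad\text{in }L^1(\Omega).
\]
\end{Theorem}

In other words, heat produced at time $s$ has at time $t$ a Gaussian spectrum, with variance $c_1(t-s)/(2\e^2)$.

\subsection{A central limit theorem}

Let $\Pi:=I-u\otimes u$ be the projection on the tangent plane at $u$, and let
\[
\Theta(t):=\frac12\int_\R\Xi_\eta(t)\,d\eta=\sqrt{\frac\pi{c_1}}\,\Big(\frac{S(t)\vartheta_0}{\sqrt t}+\gamma_0\int_0^t\frac{S(t-s)|\partial_tu(s)|^2}{\sqrt{t-s}}\,ds\Big).
\]
Notice that $\Theta\in L^1(\cO)$.

\begin{Theorem}\label{clt}
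Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. As $\e\to0$, the process
\[
y_\e:=\e^{-1/2}(u_\e-u)
\]
converges in law, in the norm topology of $L^2(0,T;L^2(\R))$, to the unique solution $y$ of
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\gamma_0\,\partial_ty=\partial_x^2y+|\partial_xu|^2y+2(\partial_xu\cdot\partial_xy)\,u+\sqrt{2\gamma_0\Theta}\ \Pi\,\partial_tW,\\
&y(0)=p_0/\gamma_0,
\end{aligned}\right.
\end{equation}
where $W$ is a cylindrical Wiener process in $L^2(\R;\R^3)$.
\end{Theorem}

By a solution of \eqref{limit} we mean a mild solution with paths in $L^2(\cO)$, where the first-order term is read as
\begin{equation}\label{div}
(\partial_xu\cdot\partial_xy)\,u=\partial_x\big((\partial_xu\cdot y)\,u\big)-(\partial_x^2u\cdot y)\,u-(\partial_xu\cdot y)\,\partial_xu .
\end{equation}

\section{Uniform estimates}

\begin{Lemma}\label{conserv}
Almost surely,
\begin{equation}\label{em}
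\delta\,\partial_te=\partial_xm,\qquad \delta\,dm=\big(\partial_xe-\gamma_0\delta^{-1}m\big)dt+\alpha\,dw^\e .
\end{equation}
In particular, $|e(t)|_{L^1}=\cE_\e$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Tested against a bounded function, $e$ and $m$ are bounded quadratic forms of $(p,q)$ in $L^2(\R)$. Hence It\^o's formula applies to \eqref{pq}. Since $p\cdot u_\e=q\cdot u_\e=0$ and $|u_\e\times p|=|p|$, it gives
\begin{align*}
\delta\,de&=\big(p\cdot\partial_xq+q\cdot\partial_xp+\delta^{-1}(c_0/2-\gamma_0)|p|^2\big)dt,\\
\delta\,dm&=\big(q\cdot\partial_xq+p\cdot\partial_xp-\gamma_0\delta^{-1}m\big)dt+q\cdot(u_\e\times p)\,dw^\e .
\end{align*}
As $c_0=2\gamma_0$, this is \eqref{em}. The last claim follows because $m(t)\in W^{1,1}(\R)$.
\end{proof}

The functions $e$, $m$ and $\alpha$ are continuous in time with values in $H^1(\R)$, so \eqref{em} also holds in $L^2(\R)$. The next estimate is the basis of the whole paper.

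\begin{Lemma}\label{bony}
For all admissible data,
\begin{equation}\label{B1}
\E\,\big(\|\alpha\|^2+\tfrac14\|\lambda_\e\|^2\big)=\E\,\big(\|e\|^2-\|m\|^2\big)\le\Big(1+\frac{\gamma_0}4+\frac T2\Big)\cE_\e^2,
\end{equation}
and
\begin{equation}\label{B2}
\E\,\|e\|^2\le\Big(2+\frac{\gamma_0}2+T\Big)\cE_\e^2+\frac\e{\gamma_0}\,|e(0)|_{L^2}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The equality is \eqref{null}. Define
\[
J_0:=\ip{e,B*e},\qquad J_1:=\ip{m,B'*e}.
\]
Since $|m|\le e$, we have $0\le J_0\le\cE_\e^2/2$ and $|J_1|\le\cE_\e^2/2$. By \eqref{em}, $\delta\,dJ_0=-2J_1\,dt$ and
\[
\delta\,dJ_1=\big(-\ip{e,\partial_x^2B*e}+\ip{m,\partial_x^2B*m}-\gamma_0\delta^{-1}J_1\big)dt+\ip{\alpha\,(B'*e),dw^\e}.
\]
Using $\partial_x^2B*f=B*f-f$, we obtain
\[
d\Big(\delta J_1-\frac{\gamma_0}2J_0\Big)=\big(|e|_{L^2}^2-|m|_{L^2}^2-J_0+|m|_{H^{-1}}^2\big)dt+\ip{\alpha\,(B'*e),dw^\e}.
\]
The last term is a martingale, because its quadratic variation grows at a rate not larger than $c_0|\alpha\,(B'*e)|_{L^1}^2\le c_0\cE_\e^4$. We integrate, take expectations and drop $|m|^2_{H^{-1}}$. This gives \eqref{B1}.

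Next, It\^o's formula and \eqref{em} show that
\[
\e\,\big(|e(t)|_{L^2}^2+|m(t)|_{L^2}^2\big)+2\gamma_0\int_0^t\big(|m|_{L^2}^2-|\alpha|_{L^2}^2\big)\,ds
\]
is a local martingale. By localization and monotone convergence,
\[
\E\|m\|^2\le\E\|\alpha\|^2+\e\gamma_0^{-1}|e(0)|_{L^2}^2 .
\]
Together with \eqref{B1}, this gives \eqref{B2}.
\end{proof}

\section{The convergence of $e_\e$ -- Proof of Theorem \ref{fourier}}

In this section the constants depend only on $\gamma_0$. Since $j_\e=-m/\delta$, the second equation in \eqref{em} gives
\[
F(t):=\int_0^t\big(j_\e+\gamma_0^{-1}\partial_xe\big)\,ds=\frac\delta{\gamma_0}\big(m(t)-m(0)\big)-\frac1{\gamma_0}\int_0^t\alpha\,dw^\e .
\]
We have $|m(t)|_{H^{-1}}\le\cE_\e$. Therefore, Doob's inequality and \eqref{HS} yield
\[
\E\sup_{t\le T}|F(t)|^2_{H^{-1}}\lesssim\e\,\cE_\e^2+\kappa_\e\,\E\|\alpha\|^2,
\]
and \eqref{F1} follows from \eqref{B1}.

Next, $\partial_te=\gamma_0^{-1}\partial_x^2e-\partial_t\partial_xF$, so that
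\[
e(t)-S(t)e(0)=-\partial_xF(t)-\gamma_0^{-1}\int_0^t\partial_x^3S(t-s)F(s)\,ds .
\]
The norm of $\partial_x^3S(t)$ from $H^{-1}$ to $H^{-3}$ is $O(t^{-1/2})$. Hence \eqref{F1} implies \eqref{F3}.

Finally, \eqref{em} says that $\cL_\e e=\partial_x(\alpha\,\partial_tw^\e)$. By \eqref{duh}, the Fourier transform of $e(t)-S(t)e(0)$ equals
\[
(b_\e-\gamma_0g_0)(t)\,\hat e(0)+i\delta k\,g_\e(t)\,\hat m(0)+\sum_n\int_0^tik\,g_\e(t-s)\,\widehat{\alpha\xi_n^\e}(s)\,d\beta_n(s).
\]
Both $|\hat e(0)|$ and $|\hat m(0)|$ are at most $\cE_\e$. We square and integrate against $(1+k^2)^{-1}dk\,dt$. By Lemma \ref{kernel} and It\^o's isometry, the left side of \eqref{F2} is bounded by a multiple of
\[
\e\,\cE_\e^2+\E\int_0^T\sum_n|\alpha\xi_n^\e|_{H^{-1}}^2\,ds .
\]
Now \eqref{F2} follows from \eqref{HS} and \eqref{B1}. \qed

\section{The convergence of $u_\e$ -- Proof of Theorem \ref{lln}}

We do not compute the limit of $\lambda_\e$ directly. The constraint $|u|=1$ identifies it.

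\begin{Lemma}\label{det}
Let $u_n:[0,T]\times\R\to\Sph$ be continuous, with $\sup_{n,t}|\partial_xu_n(t)|_{L^2}<\infty$. Suppose that
\begin{equation}\label{approx}
\gamma_0\big(u_n(t)-u_n(0)\big)=\int_0^t\big(\partial_x^2u_n+\ell_nu_n\big)\,ds+R_n(t),
\end{equation}
where $\ell_n$ is bounded in $L^2(\cO;\R)$ and $\sup_t|R_n(t)|_{H^{-1}}\to0$. If $u_n(0)\to\tilde u_0$ locally uniformly, then $u_n$ converges locally uniformly to the solution $\tilde u$ of \eqref{hmhf} starting from $\tilde u_0$. Moreover, $\ell_n\to|\partial_x\tilde u|^2$ weakly in $L^2(\cO)$.
\end{Lemma}

\begin{proof}
By \eqref{approx}, the increment $f=u_n(t)-u_n(s)$ satisfies $|f|_{H^{-1}}\lesssim|t-s|^{1/2}+o(1)$, uniformly in $s$ and $t$. It is bounded in $H^1$, because $\partial_xf$ is bounded in $L^2$. We also have $|f|_{L^\infty}\lesssim|f|_{H^{-1}}^{1/4}|f|_{H^1}^{3/4}$, and the maps $u_n$ are uniformly H\"older continuous in $x$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $u_n\to v$ locally uniformly and $\ell_n\to\ell$ weakly in $L^2(\cO)$.

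Then $|v|=1$, $v(0)=\tilde u_0$, $\partial_xv\in L^\infty(0,T;L^2(\R))$, and $\gamma_0\partial_tv-\partial_x^2v=\ell v\in L^2(\cO)$. The $L^2$ regularity of the linear heat equation gives $\partial_tv,\,\partial_x^2v\in L^2(\cO)$. Taking the scalar product with $v$, we find $\ell=-v\cdot\partial_x^2v=|\partial_xv|^2$. By uniqueness, $v=\tilde u$.
\end{proof}

\emph{Step 1 -- Proof of i and ii.} By \eqref{pq}, the pair $(u_\e,\lambda_\e)$ satisfies \eqref{approx} with
\[
R_\e(t)=\delta\,\big(p(0)-p(t)\big)+\int_0^t(u_\e\times p)\,dw^\e .
\]
By \eqref{HS}, Doob's inequality and \eqref{B1},
\[
\E\sup_{t\le T}|R_\e(t)|_{H^{-1}}^2\lesssim\kappa_\e,\qquad \E\|\lambda_\e\|^2\lesssim1 .
\]
Let $X_\e$ be either $|\iip{\varphi,\lambda_\e-\lambda}|$ or the maximum of $|u_\e-u|$ on a compact set. Suppose that $\mathbb P(X_{\e_n}>c)>c$, for some $c>0$ and some $\e_n\to0$. For $A$ large, the event
\[
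\Big\{\|\lambda_{\e_n}\|\le A,\quad \sup_{t\le T}|R_{\e_n}(t)|_{H^{-1}}^2\le A\kappa_{\e_n}\Big\}
\]
has probability at least $1-c$ for all $n$, so it meets $\{X_{\e_n}>c\}$. Choosing one outcome in each intersection, we obtain a deterministic sequence that contradicts Lemma \ref{det}.

Now let $u_0^\e\to u_0$ uniformly, and suppose that the convergence of $u_\e$ is not uniform. The same selection gives paths $u_n$ and points $(t_n,x_n)$ with $|u_n-u|(t_n,x_n)>c$. Along a subsequence, $u_n(0,\cdot+x_n)$ and $u_0(\cdot+x_n)$ converge locally uniformly to the same limit. By Lemma \ref{det}, the same is true of $u_n(\cdot,\cdot+x_n)$ and $u(\cdot,\cdot+x_n)$, which is a contradiction.

\smallskip

\emph{Step 2 -- Proof of iii.} In the sense of distributions, $\partial_t\lambda/2=\partial_x(\partial_xu\cdot\partial_tu)-\partial_x^2u\cdot\partial_tu$. By \eqref{hmhf}, this means that
\begin{equation}\label{bochner}
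\big(\partial_t-\gamma_0^{-1}\partial_x^2\big)\frac\lambda2=-\gamma_0|\partial_tu|^2 .
\end{equation}
Comparing with \eqref{temp}, we get $\vartheta(t)+\lambda(t)/2=S(t)\big(\vartheta_0+\lambda(0)/2\big)$. Hence \eqref{F2} gives $\iip{\varphi,e_\e}\to\iip{\varphi,\vartheta+\lambda/2}$ in probability, first for smooth $\varphi$ and then, by the energy bound, for all $\varphi\in C_c$. Since $|p|^2=e_\e-\lambda_\e/2$ and $|q|^2=e_\e+\lambda_\e/2$, the claim follows from ii. \qed

\section{The correlations of $\partial_tu_\e$ -- Proof of Theorem \ref{corr}}

From here to the end of Section \ref{secclt}, we assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. By \eqref{B2} and Theorem \ref{lln},
\begin{equation}\label{known}
\cE_\e+\E\|e\|^2\lesssim1,\qquad d_\e:=\sup_\cO|u_\e-u|\to0\quad\text{in }L^2(\Omega).
\end{equation}
For $h\in\R$, we write $f^h(t,x):=f(t,x+\delta h)$ and $\bar e:=e+e^h$. Implicit constants do not depend on $h$. For a smooth deterministic function $\Psi$, we denote by $\|\Psi\|_*$ the sum of the suprema over $\cO$ of $|\Psi|$, $|\partial_t\Psi|$, $|\partial_x\Psi|$, $|\partial_x^2\Psi|$ and $|\partial_t\partial_x\Psi|$. We shall use the bound
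\begin{equation}\label{incr}
|u_\e^h-u_\e|_{L^4(\cO)}\le\delta|h|\,|q|_{L^4(\cO)}\lesssim\delta|h|\,\|e\|^{1/2}.
\end{equation}

\subsection{An identity for two-point functions}

In this section we write $w$ for $w^\e$. Define the $\C^3$-valued fields
\[
P:=p-i\,u_\e\times p,\qquad Q:=q-i\,u_\e\times q .
\]
From \eqref{pq} we get
\begin{align*}
\delta\,d(u_\e\times p)&=\big(\partial_x(u_\e\times q)-\gamma_0\delta^{-1}u_\e\times p\big)dt-p\,dw,\\
\delta\,\partial_t(u_\e\times q)&=\partial_x(u_\e\times p)+2\,p\times q .
\end{align*}
Therefore
\begin{equation}\label{PQ}
\delta\,dP=\big(\partial_xQ+\lambda_\e u_\e-\gamma_0\delta^{-1}P\big)dt+iP\,dw,\qquad \delta\,\partial_tQ=\partial_xP-2i\alpha u_\e .
\end{equation}
In these variables the noise is linear, and the nonlinear terms are normal to the sphere.

For $V\in\{P,Q\}$, put $V^+:=V$ and $V^-:=\bar V$. Consider the matrices
\[
\mathsf K^\pm:=P^h\otimes P^\pm,\qquad \mathsf E^\pm:=P^h\otimes P^\pm+Q^h\otimes Q^\pm,\qquad \mathsf M^\pm:=P^h\otimes Q^\pm+Q^h\otimes P^\pm .
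\]
All of them are bounded pointwise by a multiple of $\bar e$. By \eqref{PQ} and It\^o's formula,
\begin{align*}
\delta\,d\mathsf E^\pm&=\big(\partial_x\mathsf M^\pm-\delta^{-1}(c_0\pm\Gamma(h))\,\mathsf K^\pm+N_1\big)dt+i\,\mathsf K^\pm(dw^h\pm dw),\\
\delta\,d\mathsf M^\pm&=\big(\partial_x\mathsf E^\pm-\gamma_0\delta^{-1}\mathsf M^\pm+N_2\big)dt+i\,\big(P^h\otimes Q^\pm\,dw^h\pm Q^h\otimes P^\pm\,dw\big).
\end{align*}
Here and below, $N_l$ denotes a linear combination, with numerical coefficients, of the matrices
\[
(a\,u_\e)^h\otimes V^\pm,\qquad V^h\otimes(a\,u_\e),\qquad a\in\{\lambda_\e,\alpha\},\quad V\in\{P,Q\}.
\]
We have $|N_l|\lesssim\bar e^{\,3/2}$. Since $u_\e\cdot V=0$, we also have $|\tr N_l|\lesssim|u_\e^h-u_\e|\,\bar e^{\,3/2}$. By H\"older's inequality, the energy bound and \eqref{incr},
\begin{equation}\label{N}
|N_l|_{L^1(\cO)}\lesssim|\bar e^{\,3/2}|_{L^1(\cO)}\lesssim\|e\|,\qquad |\tr N_l|_{L^1(\cO)}\lesssim\delta|h|\,\|e\|^2 .
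\end{equation}

Let $\Psi$ be matrix-valued, with $\|\Psi\|_*<\infty$. In the differential of $\ip{\Psi,\mathsf E^\pm}-\delta\gamma_0^{-1}\ip{\partial_x\Psi,\mathsf M^\pm}$, the two terms $\delta^{-1}\ip{\partial_x\Psi,\mathsf M^\pm}$ cancel. Integrating in time, we obtain
\begin{equation}\label{master}
\frac{c_0\pm\Gamma(h)}{\e}\iip{\Psi,\mathsf K^\pm}=\iip{\partial_t\Psi+\gamma_0^{-1}\partial_x^2\Psi,\mathsf E^\pm}-\ip{\Psi,\mathsf E^\pm}\Big|_0^T+R_1+R_2+R_3,
\end{equation}
where
\begin{align*}
R_1&:=\frac1\delta\iip{\Psi,N_1}-\frac1{\gamma_0}\iip{\partial_x\Psi,N_2},\qquad
R_2:=\frac i\delta\int_0^T\ip{\Psi,\mathsf K^\pm(dw^h\pm dw)},\\
R_3&:=\frac\delta{\gamma_0}\Big(\ip{\partial_x\Psi,\mathsf M^\pm}\Big|_0^T-\iip{\partial_t\partial_x\Psi,\mathsf M^\pm}\Big)
-\frac i{\gamma_0}\int_0^T\ip{\partial_x\Psi,P^h\otimes Q^\pm dw^h\pm Q^h\otimes P^\pm dw}.
\end{align*}
By the energy bound, the first two terms on the right of \eqref{master} are $O(\|\Psi\|_*)$. By \eqref{short} and \eqref{known}, $\E|R_3|\lesssim\sqrt\delta\,\|\Psi\|_*$.

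If we take the minus sign and $\Psi=\psi I$, with $\psi$ scalar, only the traces of $N_1$ and $N_2$ appear. Then \eqref{N} gives $\E|R_1|\lesssim|h|\,\|\psi\|_*$, and the second bound in \eqref{short} gives $\E|R_2|\lesssim\delta^{-1/2}|h|\,\|\psi\|_*$. In this case, for $h=\delta\eta$,
\begin{equation}\label{rem}
\E\,|R_1+R_2+R_3|\lesssim\sqrt\delta\,(1+|\eta|)\,\|\psi\|_* .
\end{equation}

\subsection{Three estimates}

We set
\[
K_h:=\tfrac12\,P^h\cdot\bar P,\qquad L_h:=\tfrac12\big(Q^h\cdot\bar Q-P^h\cdot\bar P\big).
\]
Thus $K_0=|p|^2$, $L_0=\lambda_\e$ and $\frac14\tr\mathsf E^-=K_h+\frac12L_h$.

\begin{Lemma}\label{tail}
For all $\eta\in\R$ and all scalar $\psi$,
\[
|\Gamma(\delta\eta)|\ \E\,|\iip{\psi,K_{\delta\eta}}|\lesssim(1+|\eta|)^{-3/2}\,\|\psi\|_* .
\]
\end{Lemma}

\begin{proof}
For $|\eta|\le1$ the energy bound suffices. For $|\eta|\ge1$ and $h=\delta\eta$, we combine \eqref{gap}, \eqref{master} and \eqref{rem} to get
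\[
\frac{\eta^2}{1+h^2}\,\E\,|\iip{\psi,K_h}|\lesssim\big(1+\sqrt\delta\,|\eta|\big)\|\psi\|_*\le\big(1+|h|^{1/2}\big)\,|\eta|^{1/2}\,\|\psi\|_* .
\]
The powers of $h$ are absorbed by the decay of $\Gamma$.
\end{proof}

\begin{Lemma}\label{anom}
If $\Phi\in C_c^\infty([0,T]\times\R;\R^3)$ and $\Phi\cdot u=0$, then
\[
\lim_{\e\to0}\ \sup_{h\in\R}\ \delta^{-1}\,\E\,\big|\iip{(\Phi\cdot P)^h,\Phi\cdot P}\big|=0 .
\]
\end{Lemma}

\begin{proof}
We use \eqref{master} with the plus sign and $\Psi=\Phi^h\otimes\Phi$. Since $|\Phi\cdot u_\e|\lesssim d_\e$, we have $|\Psi\cdot N_1|\lesssim d_\e\,\bar e^{\,3/2}$. By \eqref{N}, $\E|R_1|\lesssim\delta^{-1}\E(d_\e\|e\|)+1$, and by \eqref{short}, $\E|R_2|\lesssim\delta^{-1/2}$. In view of \eqref{gap},
\[
\delta^{-1}\,\E\,|\iip{\Psi,\mathsf K^+}|\lesssim\E\,(d_\e\|e\|)+\sqrt\delta .
\]
The right side tends to zero by \eqref{known}.
\end{proof}

\begin{Lemma}\label{equi}
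For all $h\in\R$ and all scalar $\psi$, we have $\E\,|\iip{\psi,L_h-\lambda_\e}|\lesssim|h|\,\|\psi\|_*$.
\end{Lemma}

\begin{proof}
Let $O_h:=\frac12(Q^h\cdot\bar P-P^h\cdot\bar Q)$. Since $\partial_hV^h=\delta\,\partial_xV^h$,
\[
\tfrac12\big(\partial_xP^h\cdot\bar P+Q^h\cdot\partial_x\bar Q-\partial_xQ^h\cdot\bar Q-P^h\cdot\partial_x\bar P\big)=\partial_xL_h-2\delta^{-1}\partial_hL_h .
\]
Hence \eqref{PQ} gives
\[
\e\,dO_h=\big(\delta\,\partial_xL_h-2\,\partial_hL_h-\gamma_0O_h+\delta\tr N_3\big)dt-\frac{i\delta}2\big(Q^h\cdot\bar P\,dw+P^h\cdot\bar Q\,dw^h\big).
\]
We test this identity against $\psi$ and integrate by parts in $t$ and $x$. By the energy bound, \eqref{N}, \eqref{short} and \eqref{known}, every term other than $\iip{\psi,\partial_hL_h}$ is $O(\|\psi\|_*)$ in $L^1(\Omega)$. Thus $\E|\iip{\psi,\partial_hL_h}|\lesssim\|\psi\|_*$, and it remains to integrate in $h$.
\end{proof}

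\subsection{Proof of Theorem \ref{corr}}

Fix $\eta$ and $\varphi$, and put $h=\delta\eta$ and $\nu=c_1\eta^2/4$. Let $\psi$ be the solution, rapidly decreasing in $x$, of
\[
\partial_t\psi+\gamma_0^{-1}\partial_x^2\psi=\nu\psi-\varphi,\qquad\psi(T)=0 .
\]
We use \eqref{master} with the minus sign and $\Psi=\psi I/4$. As $\e\to0$, we have $(c_0-\Gamma(h))/(2\e)\to\nu$. By Hypothesis \ref{H3}, $\frac14\tr\mathsf E^-(0)\to\vartheta_0+\lambda(0)/2$ in $L^1(\R)$. By \eqref{rem} we obtain, in $L^1(\Omega)$,
\[
\nu\iip{\psi,K_h}=\iip{\nu\psi-\varphi,K_h+L_h/2}+\ip{\psi(0),\vartheta_0+\lambda(0)/2}+o(1).
\]
Lemma \ref{equi} and Theorem \ref{lln}.ii allow us to replace $L_h$ by $\lambda$. Hence
\begin{equation}\label{Klim}
\begin{aligned}
\lim_{\e\to0}\iip{\varphi,K_{\delta\eta}}&=\iip{\partial_t\psi+\gamma_0^{-1}\partial_x^2\psi,\lambda/2}+\ip{\psi(0),\vartheta_0+\lambda(0)/2}\\
&=\gamma_0\iip{\psi,|\partial_tu|^2}+\ip{\psi(0),\vartheta_0}=\iip{\varphi,\Xi_\eta}
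\end{aligned}
\end{equation}
in $L^1(\Omega)$. The second equality uses \eqref{bochner}, and the third uses the equation
\[
(\partial_t-\gamma_0^{-1}\partial_x^2+\nu)\,\Xi_\eta=\gamma_0|\partial_tu|^2,\qquad \Xi_\eta(0)=\vartheta_0 .
\]
Finally, $2\re K_h=p^h\cdot p+(u_\e^h\times p^h)\cdot(u_\e\times p)$ and $(u_\e\times p^h)\cdot(u_\e\times p)=p^h\cdot p$. Thus
\[
|\re K_h-p^h\cdot p|\lesssim|u_\e^h-u_\e|\,\bar e\lesssim(\e|\eta|)^{1/2}\,\bar e,
\]
and the theorem follows from \eqref{Klim}. \qed

\section{Further uniform estimates}

\subsection{Uniform bounds for $z_\e$}

For real $G\in L^2(\cO)$, we define
\begin{align*}
\mathcal I_\e(G)(t)&:=\frac1\delta\int_0^tG(t-s)*\big((u_\e\times p)(s)\,dw^\e(s)\big),\\
\mathcal I(G)(t)&:=\int_0^tG(t-s)*\big(\sqrt{2\gamma_0\Theta(s)}\ \Pi(s)\,dW(s)\big),
\end{align*}
and we set $z_\e:=\mathcal I_\e(G_\e)$ and $z:=\mathcal I(G_0)$. Thus $\cL_\e z_\e=\delta^{-1}(u_\e\times p)\,\partial_tw^\e$, with zero initial data.

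\begin{Lemma}\label{zbound}
For every $G\in L^2(\cO)$,
\begin{equation}\label{iso}
\E\,\|\mathcal I_\e(G)\|^2+\E\,\|\mathcal I(G)\|^2\lesssim\|G\|^2 .
\end{equation}
If $G\in C_c^\infty(\cO)$ and $\e_n\to0$, then the sequence $\mathcal I_{\e_n}(G)$ is tight in $L^2(\cO)$.
\end{Lemma}

\begin{proof}
The bound for $\mathcal I(G)$ follows from It\^o's isometry, since $\Theta\in L^1(\cO)$. Let $A\subset\R$ be measurable. As $u_\e\times p=-\im P$, and $G$ and $\xi_n^\e$ are real,
\begin{equation}\label{local}
\begin{aligned}
\E\int_0^T\!\!\int_A|\mathcal I_\e(G)|^2\,dx\,dt&\le\frac1\e\,\E\int_0^T\!\!\int_0^T\!\!\int_A\sum_n\big|G(t)*(P(s)\xi_n^\e)\big|^2\,dx\,dt\,ds\\
&=2\int_\R\Gamma(\delta\eta)\,\E\iip{\psi_{A,\eta},K_{\delta\eta}}\,d\eta,
\end{aligned}
\end{equation}
where
\[
\psi_{A,\eta}(x'):=\int_0^T\!\!\int_AG(t,x-x')\,G(t,x-x'-\e\eta)\,dx\,dt .
\]
For $A=\R$ this function is a constant, of modulus at most $\|G\|^2$. Hence Lemma \ref{tail} gives \eqref{iso}.

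Now let $G\in C_c^\infty(\cO)$. Applying \eqref{iso} to $\partial_tG$ and $\partial_xG$, we see that $\mathcal I_\e(G)$ is bounded in $L^2(\Omega;H^1(\cO))$. By Rellich's theorem, it remains to show that \eqref{local}, with $A=\{|x|>2R\}$, tends to zero as $R\to\infty$, uniformly along $\e_n$.

Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, takes values in $[0,1]$, vanishes near $0$, and equals $1$ outside $[-1,1]$. By \eqref{em}, the process
\[
\ip{\chi_R,e(t)}-\delta\gamma_0^{-1}\ip{\chi_R',m(t)}-\gamma_0^{-1}\int_0^t\ip{\chi_R'',e}\,ds
\]
is a martingale. Since $e_{\e_n}(0)$ converges in $L^1(\R)$, it follows that
\[
\tau_R:=\sup_n\ \sup_{t\le T}\ \E\ip{\chi_R,e_{\e_n}(t)}\to0,\qquad\text{as }R\to\infty .
\]
We have $\|\psi_{A,\eta}\|_*\lesssim1$, with a constant depending on $G$. For $R$ large, $\psi_{A,\eta}(x')$ vanishes unless both $|x'|>R$ and $|x'+\e\eta|>R$. By Lemma \ref{tail}, the last integral in \eqref{local} is therefore bounded by a multiple of $\int_\R\tau_R\wedge(1+|\eta|)^{-3/2}\,d\eta$, which tends to zero.
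\end{proof}

\subsection{Uniform bounds for $y_\e$}

Since $\cL_\e u=\lambda u+\e\,\partial_t^2u$, the difference $r_\e:=y_\e-z_\e$ solves
\[
\cL_\e r_\e=\lambda_\e y_\e+\delta^{-1}(\lambda_\e-\lambda)\,u-\delta\,\partial_t^2u,\qquad r_\e(0)=0,\quad\e\,\partial_tr_\e(0)=p_0^\e,
\]
where $p_0^\e:=\delta(v_0^\e-\partial_tu(0))$ is orthogonal to $u_0$ and converges to $p_0$ in $L^2(\R)$. The singular term is parallel to $u$, so it disappears when we apply $\Pi$. The commutator is
\[
\cL_\e(\Pi f)-\Pi\cL_\e f=2\e\,\partial_t\big((\partial_t\Pi)f\big)-2\,\partial_x\big((\partial_x\Pi)f\big)+\big(\gamma_0\partial_t\Pi+\partial_x^2\Pi-\e\,\partial_t^2\Pi\big)f .
\]
Accordingly, for $\e\in[0,1]$ we define
\[
\cK_\e f:=2\e\,\partial_tG_\e\star\big((\partial_t\Pi)f\big)-2\,\partial_xG_\e\star\big((\partial_x\Pi)f\big)+G_\e\star\big((\gamma_0\partial_t\Pi+\partial_x^2\Pi-\e\,\partial_t^2\Pi)f\big),
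\]
where the first term is absent for $\e=0$. Since $G_\e(0)=0$ and $r_\e(0)=0$, formula \eqref{duh} gives
\[
\Pi r_\e=G_\e*p_0^\e+G_\e\star\big(\lambda_\e\Pi y_\e-\delta\,\Pi\,\partial_t^2u\big)+\cK_\e r_\e .
\]
The normal component is determined by the constraint: $|u_\e|=|u|=1$ implies $u\cdot y_\e=-\frac12(u_\e-u)\cdot y_\e$. Altogether,
\begin{equation}\label{fix}
y_\e=\cT_\e y_\e+(\Pi-\cK_\e)z_\e+f_\e,
\end{equation}
where
\[
\cT_\e f:=G_\e\star(\lambda_\e\Pi f)+\cK_\e f-\tfrac12\big((u_\e-u)\cdot f\big)u,\qquad f_\e:=G_\e*p_0^\e-\delta\,G_\e\star(\Pi\,\partial_t^2u).
\]
We also set $\cT_0f:=G_0\star(\lambda\Pi f)+\cK_0f$ and $f_0:=G_0*p_0$. By Lemma \ref{kernel}, $f_\e\to f_0$ in $L^2(\cO)$.

\begin{Lemma}\label{ybound}
The operators $\cK_\e$ are uniformly bounded on $L^2(\cO)$, and $I-\cT_0$ is invertible. For every $A>0$, on the event $\{\|\lambda_\e\|\le A,\ d_\e\le1/2\}$, the norms of $\cT_\e$ and $(I-\cT_\e)^{-1}$ are bounded by a deterministic constant independent of $\e$. In particular, $\|y_\e\|$ is bounded in probability as $\e\to0$.
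\end{Lemma}

\begin{proof}
For $\beta\ge1$, consider the equivalent norm $\|f\|_\beta:=\|e^{-\beta t}f\|$. By \eqref{k1}, the convolutions with $G_\e(t)$, $\partial_xG_\e(t)$ and $\e\,\partial_tG_\e(t)$ have norm $O(t^{-1/2})$ on $L^2(\R)$, for $t\le T$. Moreover, $\|G_\e\|_\beta\lesssim\beta^{-1/4}$. Young's inequality gives
\[
\|\cK_\e f\|_\beta\lesssim\beta^{-1/2}\|f\|_\beta,\qquad
\|G_\e\star(\lambda_\e\Pi f)\|_\beta\le\|G_\e\|_\beta\,|e^{-\beta t}\lambda_\e f|_{L^1(\cO)}\lesssim\beta^{-1/4}\|\lambda_\e\|\,\|f\|_\beta .
\]
On the given event, the last term of $\cT_\e$ has norm at most $1/4$. Hence $\|\cT_\e f\|_\beta\le\frac12\|f\|_\beta$, for a suitable $\beta=\beta(A)$. The same argument applies to $\cT_0$. The last claim follows from \eqref{fix}, \eqref{iso}, \eqref{B1} and \eqref{known}.
\end{proof}

In view of \eqref{div} and \eqref{iso}, the same contraction argument shows that \eqref{limit} has a unique solution.

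\section{Convergence of $z_\e$}

For $\Phi\in C_c^\infty([0,T]\times\R;\R^3)$, let
\[
V_\e(\Phi):=\frac1\e\int_0^T\sum_n\ip{\Phi\cdot(u_\e\times p),\xi_n^\e}^2\,dt .
\]
This is the quadratic variation at time $T$ of the martingale $\delta^{-1}\int_0^t\ip{\Phi,(u_\e\times p)\,dw^\e}$.

\begin{Lemma}\label{qv}
As $\e\to0$, we have $V_\e(\Phi)\to2\gamma_0\iip{|\Pi\Phi|^2,\Theta}$ in probability.
\end{Lemma}

\begin{proof}
By \eqref{known} and Lemma \ref{ybound},
\begin{equation}\label{small}
\delta^{-1}\iip{|u_\e-u|^2,\bar e}\le2\,d_\e\,\|y_\e\|\,\|e\|\to0\qquad\text{in probability}.
\end{equation}

\emph{Step 1 -- Reduction to tangent fields.} If $\Phi=\phi u$, then $\Phi\cdot(u_\e\times p)=\phi\,(u-u_\e)\cdot(u_\e\times p)$. Hence $V_\e(\Phi)\to0$ in probability, by \eqref{short} and \eqref{small}. Since $V_\e^{1/2}$ is a seminorm, we may assume that $\Phi\cdot u=0$. With $\zeta:=\Phi\cdot P$, we have $\Phi\cdot(u_\e\times p)=-\im\zeta$, so that
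\begin{equation}\label{V}
V_\e(\Phi)=\frac1{2\delta}\,\re\int_\R\Gamma(h)\,\big(\iip{\zeta^h,\bar\zeta}-\iip{\zeta^h,\zeta}\big)\,dh .
\end{equation}
By Lemma \ref{anom}, the contribution of $\iip{\zeta^h,\zeta}$ tends to zero.

\smallskip

\emph{Step 2 -- Reduction to $K_h$.} For $n\in\Sph$, let
\[
\pi(n)v:=\tfrac12\big(v-(n\cdot v)\,n-i\,n\times v\big),\qquad v\in\C^3 .
\]
This is the Hermitian projection on the complex line $\{v:n\times v=iv\}$. A direct computation gives
\[
I=\pi(n)+\pi(-n)+n\otimes n,\qquad \tr\big(\pi(-n)\pi(n')\big)=\tfrac14(1-n\cdot n')^2=\tfrac1{16}|n-n'|^4 .
\]
The vector $P$ lies in the range of $\pi(u_\e)$, and $P^h$ in that of $\pi(u_\e^h)$. Therefore
\[
|\pi(-u_\e)P^h|=\tfrac14|u_\e^h-u_\e|^2\,|P^h|,\qquad |u_\e\cdot P^h|\le|u_\e^h-u_\e|\,|P^h| .
\]
Let $D:=|u_\e-u|+|u_\e^h-u_\e|+\delta|h|$. Since $\Phi\cdot u=0$, the quantities $\Phi\cdot u_\e$, $\Phi^h\cdot u_\e$ and $\Phi\times\Phi^h$ are $O(D)$. It follows that
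\[
\zeta^h=\Phi^h\cdot\pi(u_\e)P^h+O\big(D^2\,\bar e^{\,1/2}\big).
\]
Where $P\ne0$, we have $\pi(u_\e)v=(v\cdot\bar P)P/|P|^2$. Hence, everywhere,
\[
\big(\Phi^h\cdot\pi(u_\e)P^h\big)\,\bar\zeta=2K_h\ \Phi^h\cdot\pi(u_\e)\Phi .
\]
Moreover,
\[
\Phi^h\cdot\big(\pi(u_\e)-\pi(u)\big)\Phi=-\tfrac12(\Phi\cdot u_\e)(\Phi^h\cdot u_\e)-\tfrac i2(u_\e-u)\cdot(\Phi\times\Phi^h)=O(D^2).
\]
We conclude that
\[
\zeta^h\bar\zeta=2\psi_hK_h+O(D^2\bar e),\qquad \psi_h:=\Phi^h\cdot\pi(u)\Phi .
\]
By \eqref{incr} and \eqref{small}, the error contributes to \eqref{V} at most a multiple of
\[
\int_\R|\Gamma(h)|\,\Big(d_\e\|y_\e\|\,\|e\|+\delta\,h^2\big(1+\|e\|^2\big)\Big)\,dh,
\]
which tends to zero in probability.

\smallskip

\emph{Step 3 -- Conclusion.} With $h=\delta\eta$, we have shown that, in probability,
\[
V_\e(\Phi)=\re\int_\R\Gamma(\delta\eta)\,\iip{\psi_{\delta\eta},K_{\delta\eta}}\,d\eta+o(1).
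\]
The functions $\psi_h$ are deterministic and $\|\psi_h\|_*\lesssim1$. For fixed $\eta$, $\psi_{\delta\eta}\to|\Phi|^2/2$ uniformly. By \eqref{Klim}, the integrand converges in $L^1(\Omega)$ to $\gamma_0\iip{|\Phi|^2,\Xi_\eta}$. Lemma \ref{tail} allows us to apply dominated convergence in $\eta$. Since $\int_\R\Xi_\eta\,d\eta=2\Theta$, the proof is complete.
\end{proof}

\begin{Lemma}\label{zconv}
As $\e\to0$, $z_\e$ converges in law to $z$ in $L^2(\cO)$.
\end{Lemma}

\begin{proof}
Let $G\in C_c^\infty(\cO)$ and $\varphi\in C_c^\infty(\cO;\R^3)$. By the stochastic Fubini theorem,
\[
\iip{\varphi,\mathcal I_\e(G)}=\frac1\delta\int_0^T\ip{\Phi,(u_\e\times p)\,dw^\e},\qquad
\Phi(s,x'):=\int_s^T\!\!\int_\R G(t-s,x-x')\,\varphi(t,x)\,dx\,dt .
\]
This random variable is a Brownian motion evaluated at time $V_\e(\Phi)$. By Lemma \ref{qv}, it converges in law to a centered Gaussian variable of variance $2\gamma_0\iip{|\Pi\Phi|^2,\Theta}$, which is the law of $\iip{\varphi,\mathcal I(G)}$. Together with the tightness in Lemma \ref{zbound}, this shows that $\mathcal I_\e(G)$ converges in law to $\mathcal I(G)$.

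By \eqref{iso} and Lemma \ref{kernel},
\[
\limsup_{\e\to0}\,\E\,\|z_\e-\mathcal I_\e(G)\|^2+\E\,\|z-\mathcal I(G)\|^2\lesssim\|G_0-G\|^2 .
\]
We conclude by letting $G$ tend to $G_0$.
\end{proof}

\section{Fluctuations of $u_\e$ -- Proof of Theorem \ref{clt}}\label{secclt}

\emph{Step 1 -- Convergence of the operators.} We claim that, for every fixed $f\in L^2(\cO)$,
\begin{equation}\label{ops}
\|(\cK_\e-\cK_0)f\|\to0,\qquad \|(\cT_\e-\cT_0)f\|\to0\quad\text{in probability}.
\end{equation}
By \eqref{k1}, the first term of $\cK_\e$ has norm $O(\delta)$. For $f\in C_c^\infty(\cO)$, we move the derivative $\partial_x$ onto $(\partial_x\Pi)f$, and the other terms converge because $\|G_\e-G_0\|\to0$. The first limit then follows from the uniform boundedness of $\cK_\e$.

For the second limit, recall that $d_\e\to0$, and write
\[
G_\e\star(\lambda_\e\Pi f)-G_0\star(\lambda\Pi f)=(G_\e-G_0)\star(\lambda_\e\Pi f)+G_0\star\big((\lambda_\e-\lambda)\Pi f\big).
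\]
The norm of the first term is at most $\|G_\e-G_0\|\,\|\lambda_\e\|\,\|f\|$. The map $\ell\mapsto G_0\star(\ell\,\Pi f)$ is Hilbert--Schmidt on $L^2(\cO)$, since its kernel is square integrable. Hence the second term tends to zero in probability, by \eqref{B1} and Theorem \ref{lln}.ii.

\smallskip

\emph{Step 2 -- Convergence of $y_\e$.} Define a continuous affine map on $L^2(\cO)$ by
\[
\Lambda(\xi):=(I-\cT_0)^{-1}\big((\Pi-\cK_0)\xi+f_0\big).
\]
By \eqref{fix},
\[
(I-\cT_\e)\big(y_\e-\Lambda(z_\e)\big)=(\cT_\e-\cT_0)\Lambda(z_\e)-(\cK_\e-\cK_0)z_\e+f_\e-f_0 .
\]
Along any sequence $\e_n\to0$, both $z_\e$ and $\Lambda(z_\e)$ are tight, by Lemma \ref{zconv}. The norms of the operators are bounded in probability, so the limits \eqref{ops} are uniform over $f$ in a compact set. Thus the right side tends to zero in probability. By Lemma \ref{ybound}, so does $y_\e-\Lambda(z_\e)$. Consequently, $y_\e$ converges in law to $y:=\Lambda(z)$.

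\smallskip

\emph{Step 3 -- Identification of the limit.} Since $\|u\cdot y_\e\|\le d_\e\|y_\e\|/2$, we have $u\cdot y=0$. Hence the equation $y=\Lambda(z)$ reads
\[
\Pi(y-z)=G_0*p_0+G_0\star(\lambda y)+\cK_0(y-z).
\]
We extend $y$ and $z$ by zero to negative times and apply $\cL_0=\gamma_0\partial_t-\partial_x^2$ in the sense of distributions. As $\cL_0\cK_0f=\cL_0(\Pi f)-\Pi\cL_0f$, we obtain
\[
\Pi\cL_0y=\lambda y+\sqrt{2\gamma_0\Theta}\ \Pi\,\partial_tW+p_0\,\partial_t\mathbf 1_{\{t>0\}} .
\]
For the normal component, $y\cdot\cL_0u=\lambda\,y\cdot u=0$ gives
\[
0=\cL_0(u\cdot y)=u\cdot\cL_0y-2\,\partial_xu\cdot\partial_xy .
\]
Adding the two components and inverting $\cL_0$, we find
\[
y=G_0*p_0+G_0\star\big(\lambda y+2(\partial_xu\cdot\partial_xy)\,u\big)+z .
\]
This is the mild form of \eqref{limit}. \qed

\appendix

\section{Well-posedness -- Proof of Theorem \ref{wp}}\label{app}

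By scaling, we may take $\e=1$, and we drop the index. We use a moving frame, a standard tool for wave maps (see, e.g., \cite{SS}).

\smallskip

\emph{Step 1 -- Reduction to a semilinear system.} Let $u$ be a solution. Fix a unit tangent vector at $u(0,0)$. Transport it by parallelism along $t\mapsto u(t,0)$, and then along each curve $x\mapsto u(t,x)$. Call the resulting field $f$, and set
\[
F:=f+i\,u\times f,\qquad \mathsf p:=\partial_tu\cdot F,\qquad \mathsf q:=\partial_xu\cdot F .
\]
The field $F$ is $C^1$ in time, because $\partial_xu\in C^1([0,\infty);L^2(\R))$. For some real function $A$ with $A(t,0)=0$, we have
\begin{equation}\label{frame}
\partial_xu=\re(\mathsf q\bar F),\quad\partial_xF=-\mathsf q\,u,\qquad\partial_tu=\re(\mathsf p\bar F),\quad\partial_tF=-\mathsf p\,u-iAF .
\end{equation}
The compatibility conditions of this linear system are
\begin{equation}\label{g1}
\partial_t\mathsf q=\partial_x\mathsf p-iA\mathsf q,\qquad A(t,x)=\int_0^x\im(\bar{\mathsf p}\,\mathsf q)(t,x')\,dx' .
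\end{equation}
Given \eqref{frame}, we have $\partial_x^2u=\re(\partial_x\mathsf q\,\bar F)-|\mathsf q|^2u$ and $u\times\partial_tu=\re(i\mathsf p\bar F)$. Hence, by the product rule, equation \eqref{spde} is equivalent to
\begin{equation}\label{g2}
d\mathsf p=\big(\partial_x\mathsf q-iA\mathsf p-\gamma_0\mathsf p\big)dt+i\mathsf p\,dw .
\end{equation}

\emph{Step 2 -- Solution of the system.} We regard \eqref{g1}--\eqref{g2} as an equation for $X=(\mathsf p,\mathsf q)$ in $H^1(\R;\C^2)$. The operator $X\mapsto(\partial_x\mathsf q,\partial_x\mathsf p)$ generates a unitary group. The noise coefficient is linear, and $\sum_n|\mathsf p\,\xi_n|_{H^1}^2\lesssim(c_0+c_1)|\mathsf p|_{H^1}^2$. The cubic map $X\mapsto AX$ is Lipschitz on bounded sets of $H^1$. Since $|A|\le|X|_{L^2}^2$ and $|\partial_xA|\le|X|^2$,
\begin{equation}\label{growth}
|AX|_{H^1}\lesssim|X|_{L^2}^2|X|_{H^1}+|X|_{L^\infty}^2|X|_{L^2}\lesssim|X|_{L^2}^2|X|_{H^1}.
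\end{equation}
By truncation and the existence and uniqueness theorem for equations with Lipschitz coefficients \cite[Chapter 7]{DZ}, there is a unique maximal mild solution, continuous in $H^1$. It is a strong solution in $L^2$. Since $c_0=2\gamma_0$, It\^o's formula shows that $|X(t)|_{L^2}$ is constant. By \eqref{growth}, the drift then grows linearly in $H^1$, and Gronwall's lemma excludes explosion. As $X$ determines $u$ through \eqref{frame}, uniqueness for \eqref{spde} follows.

\smallskip

\emph{Step 3 -- Existence.} Define $X(0)$ from the data as in Step 1, and let $X$ be the solution found in Step 2. In terms of the matrix $\mathsf R=(\re F,\im F,u)\in SO(3)$, system \eqref{frame} has the form $\partial_x\mathsf R=\mathsf RY_1$, $\partial_t\mathsf R=\mathsf RY_0$, with $Y_0$ and $Y_1$ continuous and antisymmetric. We solve the second equation on $\{x=0\}$, starting from the initial frame, and then the first equation for each $t$. Since $Y_1\in C^1([0,\infty);L^2(\R))$, the solution is $C^1$ in time.

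By \eqref{g1}, the matrix $Z:=\partial_t\mathsf R-\mathsf RY_0$ satisfies $\partial_xZ=ZY_1$, and $Z(t,0)=0$. Hence $Z=0$, and \eqref{frame} holds everywhere. The map $u$ is adapted and takes the prescribed data. By \eqref{frame}, $\partial_xu$ and $\partial_tu$ are continuous in $H^1(\R)$, and by \eqref{g2}, $u$ solves \eqref{spde}. \qed

\end{document}
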